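# Optimal accuracy of pseudo-potentials for spin-orbit coupled fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the free-space phase shifts fix the two-body problem of spin-1/2 fermions with spin-orbit (SO) coupling. For any linear SO coupling of strength $\lambda\le1/(2r_0)$, any Zeeman field and any total momentum, we construct from these phase shifts two pseudo-potentials that bound the exact solution from above and below. The bounds cover all partial waves and all resonances of a central potential of range $r_0$. For isotropic coupling and a spin-independent potential, every level in the mixed s- and p-wave sector is predicted to within $8\lambda^3r_0/3m$, and we prove that $8/3$ is the best constant for this model. No model built from finitely many effective-range parameters can be correct at order $\lambda^3$ for all potentials. Near an s-wave resonance we obtain, for arbitrary linear SO coupling, a closed bound-state equation whose error is $O(r_0^3)$ instead of $O(r_0)$.

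## I. Introduction

The theory of dilute atomic gases replaces the interatomic potential by a pseudo-potential that carries only the free-space phase shifts [1,2]. SO coupling calls this replacement into question, because it is linear in momentum and mixes partial waves even inside the range $r_0$ of the potential.

Cui [3] studied this question for isotropic coupling at zero total momentum and zero total angular momentum. By comparison with a square well, she found that the s-wave pseudo-potential works near s-wave resonance, up to a correction that she fitted numerically, whereas the p-wave pseudo-potential fails. The square well was analyzed further in Ref. [4]. Zhang, Zhang and Deng [5] used a position-dependent spin rotation to derive a modified Bethe-Peierls condition for general SO coupling, whose scattering length depends on the coupling. Reference [6] proposed a p-wave condition at finite radius for a model without SO coupling inside the potential. References [7,8] expanded the short-range wavefunction through order $\lambda^2$ by introducing additional scattering parameters.

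The closest work is that of Guan and Blume [9]. For isotropic coupling, zero total momentum and a spin-independent potential, they showed that the spin rotation leads to free-space phase shifts at channel-dependent shifted energies. They neglected the remaining terms and tested the approximation numerically. To our knowledge, no error bound is available for any of these schemes, and it is not known whether the same input permits a more accurate one.

In this paper we settle both points. We take the spin rotation from Ref. [5] and the idea of shifted energies from Ref. [9]; a similar transformation is used for quantum dots [10]. Our main result is that the entire neglected part lies between two further energy shifts, so that free-space data give rigorous upper and lower bounds. These hold for general linear SO coupling, Zeeman field and total momentum. We then show that the resulting order of accuracy is optimal.

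Section II transforms the two-body problem and bounds the remainder. Section III constructs the pseudo-potentials. Section IV establishes optimality and compares with the square well, and Section V is a summary. Two appendices contain the longer proofs.

## II. Two-body problem with general spin-orbit coupling

We set $\hbar=m=1$ and sum over repeated indices. The single-particle Hamiltonian is
$$
H_1=\tfrac12\mathbf k^2+\lambda_{ja}k_j\sigma_a+\tfrac12\mathbf h_0\cdot\boldsymbol\sigma+e_0 .\tag{1}
$$
The real matrix $\lambda_{ja}$ is arbitrary. We denote its largest singular value by $\lambda$ and put $x=\lambda r_0$. The case of Ref. [3] is $\lambda_{ja}=\lambda\delta_{ja}$, $\mathbf h_0=0$, $e_0=\lambda^2/2$.

Let $\mathbf S=\mathbf s_1+\mathbf s_2$ and $\boldsymbol\Sigma=\mathbf s_2-\mathbf s_1$. At total momentum $\mathbf K$, the relative motion is governed by
$$
H=H_0+V,\qquad H_0=(\mathbf p+\mathbf A)^2+M,\qquad
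A_j=\lambda_{ja}\Sigma_a,\qquad M=e_K+\mathbf h\cdot\mathbf S-\mathbf A^2,\tag{2}
$$
with $e_K=K^2/4+2e_0$ and $h_a=h_{0a}+K_j\lambda_{ja}$.

The potential equals $V_S(r)$ on the singlet and $V_T(r)$ on the triplet, and vanishes for $r>r_0$. Both are bounded real functions, except that they may share $\delta$-shells inside $r_0$ or a repulsive $1/r^2$ core. We call $V$ spin-independent if $V_S=V_T$. Fermi statistics assigns even $l$ to the singlet and odd $l$ to the triplet.

The spin operators obey
$$
[\Sigma_a,\Sigma_b]=i\epsilon_{abc}S_c,\qquad [S_a,\Sigma_b]=i\epsilon_{abc}\Sigma_c,\qquad \|\mathbf n\cdot\boldsymbol\Sigma\|=|\mathbf n| .\tag{3}
$$
Under exchange of the two spins, $\mathbf A$ is odd and $M$ is even. The singlet $|0\rangle$ is therefore an eigenvector of $M$. Since $\langle0|\Sigma_a\Sigma_b|0\rangle=\delta_{ab}$, the eigenvalue is
$$
\mu=e_K-\lambda_{ja}\lambda_{ja}.\tag{4}
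$$

We write $\psi=U\phi$ with $U=e^{-i\mathbf r\cdot\mathbf A}$, which preserves antisymmetry. For a spin matrix $X$, put $X(t)=e^{it\mathbf r\cdot\mathbf A}Xe^{-it\mathbf r\cdot\mathbf A}$. Then $U^\dagger\nabla U=-i\int_0^1\mathbf A(t)\,dt$, so $U^\dagger(\mathbf p+\mathbf A)U=\mathbf p+\mathbf a$ with $\mathbf a=\int_0^1t\,\partial_t\mathbf A(t)\,dt$. Evaluating the commutator gives the standard radial-gauge form
$$
\mathbf a=\tfrac12\mathbf b\times\mathbf r,\qquad \mathbf b=2\int_0^1t\,\mathbf B(t)\,dt,\qquad
B_j=i(\mathbf A\times\mathbf A)_j=-c_{ja}S_a .\tag{5}
$$
Here $c_{ja}$ is the cofactor matrix of $\lambda_{ja}$, whose norm is at most $\lambda^2$.

Let $N=M+V$ and $\mathbf L=\mathbf r\times\mathbf p$. The contribution of the ball $r<r_0$ to the energy $\int[\,|(\mathbf p+\mathbf A)\psi|^2+\psi^\dagger N\psi]$ is exactly
$$
\mathcal E=\int_{r<r_0}\Big\{|\nabla\phi|^2+\mathrm{Re}\,\phi^\dagger\mathbf b\cdot\mathbf L\phi+\phi^\dagger[\mathbf a^2+U^\dagger NU]\phi\Big\}.\tag{6}
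$$
We compare it with
$$
\mathcal E^0=\int_{r<r_0}\Big\{|\nabla\phi|^2+\phi^\dagger(V+\Lambda)\phi\Big\},\qquad \Lambda=M+\mathbf B\cdot\mathbf L .\tag{7}
$$
The operator $\Lambda$ acts only on spins and angles, and commutes with $\mathbf L^2$ and $V$. It equals $\mu$ for even $l$. For odd $l$ it is a Hermitian matrix of dimension $3(2l+1)$.

Let $\Delta$ be the supremum over $r<r_0$ of the difference between the largest and smallest eigenvalues of $N$. Thus $\Delta\le3\lambda^2+2|\mathbf h|+\sup|V_S-V_T|$. We claim that, for every $\tau>0$,
$$
|\mathcal E-\mathcal E^0|\le\sum_l\varepsilon_l\|\phi_l\|^2,\qquad
\varepsilon_l=\big(x\,\tau^{(-1)^l}+x^2\big)\big[\Delta+\lambda^2(l^2+l+1)\big].\tag{8}
$$
Here $\phi_l$ is the $l$-th partial wave, and norms of $\phi$ are taken over the ball. The spin-independent part of $V$ does not appear in $\varepsilon_l$.

To prove Eq. (8), write $\mathbf r\cdot\mathbf A=\theta\,\mathbf n\cdot\boldsymbol\Sigma$ with $|\mathbf n|=1$ and $0\le\theta\le x$. Equation (3) gives
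$$
\mathbf S(t)=\mathbf S+(\cos t\theta-1)\,\mathbf S_\perp+\sin(t\theta)\,\mathbf n\times\boldsymbol\Sigma ,\tag{9}
$$
where $\mathbf S_\perp$ is perpendicular to $\mathbf n$. For a vector of matrices, let $\|\mathbf X\|^2=\sup_{|\chi|=1}\sum_j|X_j\chi|^2$. Each of $\mathbf S$, $\mathbf S_\perp$ and $\mathbf n\times\boldsymbol\Sigma$ has norm at most $\sqrt2$.

Denote by subscripts $e$ and $o$ the parts that are even and odd in $\mathbf r$. Equations (5) and (9) yield
$$
\|\mathbf b_o\|\le\tfrac{2\sqrt2}{3}\lambda^2x,\qquad
\|\mathbf b_e-\mathbf B\|\le\tfrac{\sqrt2}{4}\lambda^2x^2,\qquad
0\le\mathbf a^2\le\tfrac12\lambda^2x^2 .\tag{10}
$$
After subtraction of a scalar, $N$ has norm at most $\Delta/2$. Hence $\|\partial_tN(t)\|\le x\Delta$ and $\|\partial_t^2N(t)\|\le2x^2\Delta$. It follows that $\|(U^\dagger NU)_o\|\le x\Delta$ and $\|(U^\dagger NU)_e-N\|\le x^2\Delta$.

The odd parts connect only $\phi_e$ with $\phi_o$. Therefore
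$$
\begin{aligned}
|\mathcal E-\mathcal E^0|\le{}&\lambda^2x\big(\|\phi_e\|\|\mathbf L\phi_o\|+\|\mathbf L\phi_e\|\|\phi_o\|\big)+2x\Delta\|\phi_e\|\|\phi_o\|\\
&+\tfrac12\lambda^2x^2\|\phi\|\|\mathbf L\phi\|+x^2\big(\tfrac12\lambda^2+\Delta\big)\|\phi\|^2 .
\end{aligned}
$$
In the first line we use $2\alpha\beta\le\tau\alpha^2+\beta^2/\tau$, with $\alpha$ the even factor. In the second we use the same inequality with $\tau=1$. This proves Eq. (8).

## III. Pseudo-potential model in coupled partial-wave channels

### A. Upper and lower pseudo-potentials

The free-space phase shifts $\delta_l(k)$ define the logarithmic derivatives
$$
Y_l(k^2)=\partial_r\ln\big\{r[j_l(kr)-\tan\delta_l\,n_l(kr)]\big\}\Big|_{r=r_0}.\tag{11}
$$
They are meromorphic in $k^2$ and are continued to $k^2<0$ as in Ref. [2].

For $\eta=-1,0,1$ we define a model $H^\eta$ by the equation $H_0\psi=E\psi$ for $r>r_0$, together with the boundary condition
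$$
\partial_r(r\phi_l)=Y_l(E-\Lambda-\eta\varepsilon_l)\,r\phi_l\quad\text{at }r=r_0,\qquad \phi=e^{i\mathbf r\cdot\mathbf A}\psi .\tag{12}
$$
A pole of $Y_l$ means a Dirichlet condition. For the coupling of Ref. [3] at $\mathbf K=0$, one has $\Lambda=-2\lambda^2$ on the singlet and $\Lambda=-\lambda^2\mathbf L\cdot\mathbf S$ on the triplet. In that case $\eta=0$ is the equal-mass frame transformation of Ref. [9].

Let $x\le1/2$ and $x\le\tau\le1/x$. We now prove two statements.

*Bound states.* Number the levels from below with multiplicity, and set a missing level equal to the continuum threshold. Then, for every $n$,
$$
E_n^-\le E_n\le E_n^+ .\tag{13}
$$

*Scattering states.* The interior affects scattering only through the exact operator $\mathcal Y(E)$ that maps $r\phi$ to $\partial_r(r\phi)$ on the sphere $r=r_0$. Suppose that no $Y_l$ has a pole within distance $\varepsilon_l$ of an eigenvalue of $E-\Lambda$ in the $l$-th wave. Then, as quadratic forms,
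$$
\bigoplus_lY_l(E-\Lambda+\varepsilon_l)\ \le\ \mathcal Y(E)\ \le\ \bigoplus_lY_l(E-\Lambda-\varepsilon_l).\tag{14}
$$

For the proof, replace $\mathcal E$ in the total energy by $\mathcal E^\eta=\mathcal E^0+\eta\sum_l\varepsilon_l\|\phi_l\|^2$. The coefficient of $l(l+1)$ in $\varepsilon_l$ is at most $5/(16r_0^2)$, while $\|\mathbf L\phi\|\le r_0\|\nabla\phi\|$. The new total energy is thus a closed form, bounded below, on the same domain as that of $H$. Its Hamiltonian equals $H$ outside the ball and has the same continuum threshold.

Inside the ball, each eigenchannel of $\Lambda$ obeys the free-space radial equation at energy $E-\Lambda-\eta\varepsilon_l$. Because $\mathbf r\cdot\mathbf a=0$, both $\phi$ and $\partial_r\phi$ are continuous at $r_0$. Eliminating the interior therefore gives exactly Eq. (12). Equation (8) now states that $H^-\le H\le H^+$, and the min-max principle [11] gives Eq. (13).

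For Eq. (14), interpolate linearly from $\mathcal E^-$ to $\mathcal E$ and then to $\mathcal E^+$. This gives an increasing family $\mathcal E_s$. The poles of $Y_l$ are the free-space Dirichlet levels of the ball. By hypothesis, $\mathcal E^-$ and $\mathcal E^+$ then have equally many Dirichlet levels below $E$, and none at $E$. By min-max, no $\mathcal E_s$ has a Dirichlet level at $E$.

Each boundary value $f$ of $r\phi$ consequently has a unique interior solution $\phi_s$. Integration by parts gives
$$
\langle f,\mathcal Y_sf\rangle=\mathcal E_s[\phi_s]-E\|\phi_s\|^2+\langle f,f\rangle/r_0 .
$$
This expression is stationary in $\phi_s$ at fixed $f$, so its derivative is $(\partial_s\mathcal E_s)[\phi_s]\ge0$. This proves Eq. (14).

We can also bound the width of the interval (13). Take $\tau=1$, and suppose that $N\ge N_{\min}$ for all $r$. For normalized $\psi$ we have $|\langle\phi,\mathbf B\cdot\mathbf L\phi\rangle|\le\lambda^2(\frac12+\|\mathbf L\phi\|^2)$. Together with $x+x^2\le3x/2\le3/4$, this gives
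$$
\langle H^-\rangle\ge N_{\min}-\Delta-\tfrac54\lambda^2+\|\mathbf L\phi\|^2/(2r_0^2).
$$
Hence $\langle H^-\rangle\le E_n$ implies $\|\mathbf L\phi\|^2\le2q_n^2r_0^2+5/8$, where $q_n^2=E_n-N_{\min}+\Delta$. Using the min-max subspaces of $H^-$ as trial spaces for $H^+$, we obtain
$$
E_n^+-E_n^-\le3x\big[\Delta+2\lambda^2(1+q_n^2r_0^2)\big].\tag{15}
$$
For spin-independent potentials of bounded dimensionless depth and $|\mathbf h|=O(\lambda^2)$, the width is $O(\lambda^3r_0)$. No distance from a resonance enters this estimate.

### B. Mixed s- and p-wave pseudo-potential

Consider now the sector $\mathbf K=0$, $J=0$ of Ref. [3], with $V$ spin-independent. We write
$$
\psi=\frac{u_0(r)-iu_1(r)\,\hat{\mathbf r}\cdot\boldsymbol\Sigma}{\sqrt{4\pi}\,r}\,|0\rangle .
$$
Let $\rho_{x,y,z}$ be Pauli matrices acting on $u=(u_0,u_1)$. Then $H=(D-\lambda)^2+V$, with $D=i\rho_y\partial_r+\rho_x/r$.

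The spin rotation becomes $u=e^{-i\lambda r\rho_y}\varphi$. It turns $D-\lambda$ into $i\rho_y\partial_r+(\rho_x\cos2\lambda r+\rho_z\sin2\lambda r)/r$. Squaring this operator gives
$$
U^\dagger HU=-\partial_r^2+V+\begin{pmatrix}-2\lambda^2&0\\0&2/r^2+2\lambda^2\end{pmatrix}+W(r),\tag{16}
$$
$$
W(r)=4\lambda^2\int_0^1t\,\big[(1-\cos2\lambda rt)\,\rho_z+\sin(2\lambda rt)\,\rho_x\big]\,dt .\tag{17}
$$
The bracket has norm $2|\sin\lambda rt|$, so $\|W(r)\|\le\frac83\lambda^3r$.

The model $H^0$ omits $W$ for $r<r_0$. Equations (13) and (14) therefore hold in this sector with $\varepsilon_0=\varepsilon_1=\frac83\lambda^3r_0$, and
$$
\boxed{\,|E_n-E_n^0|\le\tfrac83\lambda^3r_0\,}\tag{18}
$$
for every potential and every $\lambda$, without the restriction $x\le1/2$.

The model is solved in closed form. At $E=-\kappa^2$, put $k_+=\lambda+i\kappa$ and $g=e^{i\lambda r\rho_y}\,r\,(h_0^{(1)}(k_+r),h_1^{(1)}(k_+r))$. The decaying exterior solutions are $g$ and $g^*$. The levels $E_n^0$ are thus the roots of
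$$
\mathrm{Im}\Big\{\big[g_0'-Y_0(E+2\lambda^2)g_0\big]\big[g_1'-Y_1(E-2\lambda^2)g_1\big]^*\Big\}_{r=r_0}=0 .\tag{19}
$$

### C. s-wave pseudo-potential

Near an s-wave resonance there is a closed equation for general $\lambda_{ja}$, $\mathbf h_0$ and $\mathbf K$. Let $V=r_0^{-2}v(r/r_0)$ be bounded and spin-independent. Assume that $v$ lies in a small sup-norm neighborhood of a profile $v_*$ that has $a_s=\infty$ and no zero-energy bound state with $l\ge1$. Define
$$
F(E)=4\pi\int\frac{d^3p}{(2\pi)^3}\Big[\langle0|(H_0(\mathbf p)-E)^{-1}|0\rangle-\frac1{p^2}\Big].\tag{20}
$$
The usual contact model reads $-1/a_s=F(E)$.

Fix $H_0$ and a compact energy interval below its threshold. Appendix A proves that, for small $r_0$, the exact levels in this interval are the roots of
$$
-\frac1{a_s}+\frac{r_s}2\,(E-\mu)=F(E)+O(r_0^3).\tag{21}
$$
Here $r_s$ is the free-space effective range and $\mu$ is given by Eq. (4). The remainder is real and continuous in $E$, and its bound is uniform.

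Since $F'(E)>0$ and $r_s=O(r_0)$, dropping the remainder moves a level by $O(r_0^3)$. Two orders in the range are gained without a new parameter.

## IV. Scattering under model potentials and validity of pseudo-potentials

Except where stated, we use the $J=0$ sector of Sec. III B.

### A. Results

#### 1. Scattering state

Let $w_l$ be the regular free-space radial solution at zero energy, normalized by $w_l(r_0)=1$. We assume here that zero energy is not a pole of $Y_0$ or $Y_1$. For $E=O(\lambda^2)$, first-order perturbation theory in $W$ gives
$$
\mathcal Y(E)=\begin{pmatrix}Y_0(E+2\lambda^2)&\frac83\lambda^3d\\ \frac83\lambda^3d&Y_1(E-2\lambda^2)\end{pmatrix}+O(\lambda^4),\qquad d=\int_0^{r_0}r\,w_0w_1\,dr .\tag{22}
$$
Thus no independent SO-induced parameter exists through order $\lambda^2$.

At order $\lambda^3$ one does exist. Appendix B constructs, for any integer $n_0$, two potentials with different $d$ whose effective-range expansions agree through order $k^{2n_0}$ in all waves $l\le n_0$. The $S$-matrix determines $\mathcal Y$, so the difference is observable. Any model built from those effective-range parameters treats the two potentials identically. Its $\mathcal Y$ is then wrong at order $\lambda^3$ for at least one of them.

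We next derive the correction fitted in Ref. [3]. There $a_{\rm eff}$ is defined by $u_0\propto r-a_{\rm eff}+O(r^2)$, where $u$ is the exterior solution continued to small $r$. One takes the threshold limit of the eigenchannel whose phase shift $\delta$ tends to $\pi/2$.

The exterior solutions have Laurent expansions $\varphi_0=c_0+d_0r+\cdots$ and $\varphi_1=c_1/r+\cdots+d_1r^2+\cdots$. Let $a_s$ and the scattering volume $v_p$ be finite. Since $W=O(\lambda^3)$ for bounded complex $r$, Eq. (16) at $E=0$ gives
$$
c_0=-a_s(k^2{=}2\lambda^2)\,d_0+O(\lambda^3),\qquad c_1=-3v_p(k^2{=}{-}2\lambda^2)\,d_1+O(\lambda^3).\tag{23}
$$

The eigenchannel has the form [3]
$$
u_l/r=\alpha[j_l-\tan\delta\,n_l](\lambda r+kr)+\beta[j_l+\tan\delta\,n_l](\lambda r-kr).
$$
Its singular part stays bounded as $\tan\delta\to\infty$, which forces $\alpha-\beta\to0$. Its regular part therefore tends to a multiple of $r(j_0(\lambda r),j_1(\lambda r))$, for which $d_0=1$ and $d_1=-2\lambda/3$.

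Rotating back gives $a_{\rm eff}=-c_0+\lambda c_1=a_s(k^2{=}2\lambda^2)+2\lambda^2v_p+O(\lambda^3)$. The coefficient in $r_0/a_{\rm eff}=r_0/a_s+Cx^2+\cdots$ is thus, for any potential with $a_s\neq0$,
$$
C=-\frac1{r_0}\Big(r_s+\frac{2v_p}{a_s^2}\Big).\tag{24}
$$

For a square well of depth $q^2$, in units $r_0=1$,
$$
a_s=1-\frac{\tan q}q,\qquad r_s=1-\frac1{3a_s^2}-\frac1{q^2a_s},\qquad v_p=\frac13-\frac1{q^2}+\frac{\cot q}q .
$$
The square-well expression in Eq. (29) of Ref. [8] equals the first term of Eq. (24). The second term accounts for most of its difference from the fitted values:

| $qr_0/\pi$ | 0.25 | 0.5 (limit) | 0.7 |
|---|---|---|---|
| First term of Eq. (24) | −2.47 | −1 | −0.75 |
| Equation (24) | −2.08 | −1 | −0.59 |
| Fit reported in Ref. [3] | −2.10 | −1.00 | −0.58 |

#### 2. Bound state

The constant in Eq. (18) cannot be lowered. Appendix B constructs potentials whose shifted s- and p-wave levels coincide, with both wavefunctions concentrated just inside $r_0$. For them, $|E_n-E_n^0|/(\lambda^3r_0)$ comes arbitrarily close to $8/3$.

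As a check at the p-wave resonance, where the original pseudo-potential fails, let $\kappa\to0$ in the model. The exterior solutions then satisfy $(D-\lambda)u=0$, that is, $r\varphi'=(\rho_z\cos2\lambda r-\rho_x\sin2\lambda r)\varphi$. The threshold condition is
$$
\big[r_0Y_0(2\lambda^2)-\cos2x\big]\big[r_0Y_1(-2\lambda^2)+\cos2x\big]=\sin^22x .\tag{25}
$$
For the square well with $q^2r_0^2-\pi^2=O(x^2)$, we have $1/(r_0Y_0)=O(x^2)$ and $r_0Y_1=-1-\frac12(q^2r_0^2-\pi^2-2x^2)+O(x^4)$. Equation (25) gives the critical depth $q_c^2r_0^2=\pi^2-2x^2+O(x^4)$. The same result follows from expanding the exact condition of Ref. [3], which is $\sum_\pm(j_0/j_1)(q_cr_0\pm x)=0$.

Finally we apply Eq. (21) at $a_s=\infty$, with $\mathbf K=\mathbf h_0=0$, $e_0=\lambda^2/2$ and $E=-\kappa^2$. For isotropic coupling, $F=\lambda^2/\kappa-\kappa$ [3,12] and $\mu=-2\lambda^2$. Hence
$$
\kappa/\lambda=1-\tfrac14\lambda r_s-\tfrac3{32}(\lambda r_s)^2+O(x^3).\tag{26}
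$$
Using the energy-dependent scattering length without the shift $\mu$ would give $+\frac14\lambda r_s$. This wrong sign explains, near resonance, the overbinding observed in Ref. [3].

For Rashba coupling, $\lambda_{ja}=\mathrm{diag}(\lambda,\lambda,0)$, Eq. (20) gives the known function $F=\lambda\,\mathrm{arsinh}(\lambda/\kappa)-\sqrt{\lambda^2+\kappa^2}$ [12], and $\mu=-\lambda^2$. With $\kappa_0^2\simeq0.439\lambda^2$ the zero of $F$, we find
$$
\frac{\kappa^2}{\kappa_0^2}=1-r_s\frac{\lambda^2-\kappa_0^2}{\sqrt{\lambda^2+\kappa_0^2}}+O(x^2)\simeq1-0.467\,\lambda r_s .\tag{27}
$$

### B. Discussion

The bounds survive resonances because they compare Hamiltonians. A resonance amplifies the effect of an energy shift on a scattering amplitude, and Eq. (12) keeps this amplification to all orders.

The parameter $\tau$ moves the uncertainty into the nonresonant channels. For $\Delta=O(\lambda^2)$, the choice $\tau=x$ reduces the singlet shifts $\varepsilon_l$ to $O(\lambda^4r_0^2)$, at the cost of $O(\lambda^2)$ in the triplet. The choice $\tau=1/x$ does the reverse.

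The exterior was never approximated. A van der Waals tail can therefore be kept at $r>r_0$, with $Y_l$ the free-space logarithmic derivative at $r_0$.

The bounds become wide when $V_S-V_T$ is large. This reflects a real term: the rotated potential has an s-p element of magnitude $\frac12|(V_S-V_T)\sin2\lambda r|$, which is of first order in $\lambda$. We have not treated nonlocal interactions or explicit closed channels.

## V. Summary

We have determined how far free-space scattering data control the SO-coupled two-body problem.

(1) For any linear SO coupling with $\lambda r_0\le1/2$, any Zeeman field and any total momentum, the pseudo-potentials (12) enclose all bound levels. Away from their poles they also enclose the exact boundary operator for scattering [Eqs. (13) and (14)].

(2) In the mixed s- and p-wave sector, the level error is at most $\frac83\lambda^3r_0$ for every spin-independent potential, and the constant is sharp. The third-order mixing is not determined by any finite set of effective-range parameters.

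(3) Near an s-wave resonance of a spin-independent potential, $a_s$ and $r_s$ fix the bound states up to $O(r_0^3)$ for any linear SO coupling [Eq. (21)]. The correction fitted in Ref. [3] has the general form (24).

## Appendix A: Bound states near an s-wave resonance

We combine a short-distance expansion of the Green function with the scaling method familiar from point interactions [13]. All estimates are uniform on the chosen energy interval, and $k^2=E-\mu$.

Write $H_0-E=p^2+Z$, with $Z=2\mathbf A\cdot\mathbf p+\mathbf A^2+M-E$. The functions $G_j=(-1)^jz^{2j-1}/[4\pi(2j)!]$ satisfy $p^2G_0=\delta$ and $p^2G_j=G_{j-1}$. We split the kernel of $(H_0-E)^{-1}$ as
$$
G(\mathbf z)=\frac{\Phi(\mathbf z)}{4\pi z}+T(\mathbf z),\qquad \frac{\Phi(\mathbf z)}{4\pi z}=\sum_{j=0}^6(-Z)^jG_j .
$$
Here $\Phi$ is a polynomial, to which the $j$-th term contributes only degrees $\ge j$. The terms $j\le2$ give
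$$
\Phi=e^{-i\mathbf z\cdot\mathbf A}\big[1+\tfrac12(M-E)z^2\big]+O(z^3).
$$
The rest obeys $(H_0-E)T=-Z^7G_6$. The right side is $C^3$ and vanishes at the origin, so $T$ is $C^4$ by elliptic regularity. Also $4\pi\langle0|T(0)|0\rangle=F$.

Let a hat denote multiplication by $U^\dagger(\mathbf r)$ on the left and $U(\mathbf r')$ on the right, with $\mathbf z=\mathbf r-\mathbf r'$. Then
$$
\hat\Phi=1+\tfrac i2\mathbf B\cdot(\mathbf r\times\mathbf r')+\tfrac12(M-E)z^2+O(r_0^3).
$$
By exchange symmetry, Taylor terms of even degree in $\hat\Phi$ and $\hat T$ preserve the singlet and triplet spaces, while those of odd degree interchange them. Since $\mathbf B|0\rangle=0$, the singlet element of $\hat\Phi$ is $\cos kz+O(r_0^4)$. The singlet-triplet elements are $O(r_0^3)$ for $\hat\Phi$ and $O(r_0)$ for $\hat T$.

Both $\mathbf a$ and $\nabla\cdot\mathbf a$ vanish at the origin. The equation for $T$ therefore gives $(\nabla_{\mathbf r}^2+k^2)\langle0|\hat T|0\rangle=0$ at $\mathbf r=\mathbf r'=0$. Hermiticity gives the same relation in $\mathbf r'$. Consequently, the average of $\langle0|\hat T|0\rangle$ over both directions is $Fj_0(kr)j_0(kr')/4\pi+O(r_0^3)$.

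Put $\mathbf r=r_0\mathbf y$. The bound-state equation becomes $(1+\mathcal Gv)\phi=0$ on the unit ball, with $\mathcal G=r_0\hat G$. Split the antisymmetric functions into the singlet s-wave space $s$ and its complement $c$, and write $j=j_0(kr_0y)$. The preceding estimates give, in operator norm,
$$
\mathcal G_{ss}=\frac{\cos(kr_0|\mathbf y-\mathbf y'|)}{4\pi|\mathbf y-\mathbf y'|}+\frac{r_0F}{4\pi}|j\rangle\langle j|+O(r_0^4),\qquad
\mathcal G_{sc}=O(r_0^2),\qquad \mathcal G_{cc}=G_0+O(r_0).\tag{A1}
$$
There is no zero-energy state with $l\ge1$, so $1+\mathcal G_{cc}v$ has a uniformly bounded inverse. Eliminating $c$ adds only a Hermitian $O(r_0^4)$ term to $\mathcal G_{ss}$. Call the result $\mathcal G_{\rm eff}$.

Consider the following linear problem for a function $\phi$ and a number $\gamma$:
$$
(1+\mathcal G_{\rm eff}v)\phi=\gamma j,\qquad \langle j,v\phi\rangle=-4\pi .\tag{A2}
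$$
At $r_0=0$ and $v=v_*$, the kernel of $1+G_0v_*$ is spanned by the resonance function $\chi_*$, with $\int v_*\chi_*=-4\pi$. Pairing the homogeneous version of Eq. (A2) with $v_*\chi_*$ gives $\gamma=0$, and then $\phi=0$. By the Fredholm alternative, Eq. (A2) is uniquely solvable there. It remains so nearby, with uniformly bounded inverse.

It follows that $E$ is a level exactly when $\gamma=0$. Pairing with $v\phi$ shows that $\gamma$ is real.

Without the $O(r_0^4)$ term, Eq. (A2) is solved by the regular free-space s-wave solution that equals $\cos(kr_0y)/y+r_0k\cot\delta_0\,j$ for $y>1$. The corresponding $\gamma$ is $r_0(k\cot\delta_0-F)$. Restoring that term gives
$$
\gamma=r_0(k\cot\delta_0-F)+O(r_0^4).
$$
Inserting $k\cot\delta_0=-1/a_s+r_sk^2/2+O(r_0^3)$ proves Eq. (21).

## Appendix B: Potentials that establish optimality

In this appendix $r_0=1$.

*Independence of $d$.* Take $V=c/r^2$ for $r<1$. Then $w_l=r^{s_l}$, with $s_l=\frac12+\sqrt{(l+\frac12)^2+c}$. For given $n_0\ge1$, choose $c$ so large that $s_{n_0}-s_0<1/2$.

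Under a change of potential, $\delta Y_l(E)=\int\delta V\,w_l(r,E)^2dr$, where $w_l(r,E)$ is the regular solution with $w_l(1,E)=1$. This solution is $r^{s_l}f_l(Er^2)/f_l(E)$, and the Taylor coefficients of the Bessel series $f_l$ alternate strictly in sign. The gradient of $Y_l^{(n)}(0)$ with respect to $V$ is therefore $r^{2s_l}$ times a polynomial in $r^2$ of degree exactly $n$.

Let $R_l$ be the zero-energy radial Green operator with a Dirichlet condition at $r=1$. Then $\delta w_l=-R_l\,\delta V\,w_l$. Direct substitution gives
$$
R_0(rw_1)=\frac{r^{s_0}-r^{s_1+3}}{6s_1+8},\qquad R_1(rw_0)=\frac{r^{s_1}-r^{s_0+3}}{6s_0+4}.
$$
The gradient of $d$ is $-w_0R_0(rw_1)-w_1R_1(rw_0)$. It contains $r^{s_0+s_1+3}$ with a positive coefficient.

By our choice of $c$, the exponents $2s_l+2n$ with $l,n\le n_0$ and the exponent $s_0+s_1+3$ are all distinct. The gradients of $d$ and of these $Y_l^{(n)}(0)$ are thus linearly independent on $(\frac12,1)$. By the inverse function theorem, a smooth perturbation supported there can change $d$ while keeping all these derivatives exactly fixed. The derivatives determine the effective-range expansions through order $k^{2n_0}$, which proves the claim of Sec. IV A 1.

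*Saturation of Eq. (18).* For large $\kappa$, put $r_2=1-\ln\kappa/\kappa$ and $r_1=1-2\ln\kappa/\kappa$. Take
$$
V=-(\kappa^2+p^2)\,\Theta(r_1-r)+\zeta\,\delta(r-r_1)-2\kappa\,\delta(r-r_2).
$$
We shall choose $p$ and $\zeta$ so that the free-space problem has an s-wave state $\chi_0$ at $-\kappa^2$ and a p-wave state $\chi_1$ at $-\kappa^2-4\lambda^2$.

First let $\lambda=0$ and consider $r>r_1$. The decaying s-wave solution is $\chi_0=\sqrt\kappa\,e^{-\kappa|r-r_2|}$. Let $e_\pm\propto e^{\pm\kappa r}[1\mp1/(\kappa r)]$ be the p-wave solutions normalized to one at $r_2$. Then $\chi_1=\sqrt\kappa\,e_-$ for $r>r_2$. The jump condition at $r_2$ gives
$$
\chi_1=\sqrt\kappa\,[(1-\xi)e_++\xi e_-],\qquad \xi=\kappa^{-2}[1+o(1)],\qquad r_1<r<r_2 .
$$
At $r_1^+$, both functions are $O(\kappa^{-1/2})$. Their logarithmic derivatives there are $\kappa$ and $o(\kappa)$, so they differ by $\kappa[1+o(1)]$.

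For $r<r_1$ the solutions are $\sin pr$ and $prj_1(pr)$. When $\sin2pr_1\ge\frac12$, their logarithmic derivatives at $r_1$ differ by $2p/\sin(2pr_1)+O(1)$. Let $p$ traverse an interval within $O(1)$ of $\kappa/3$ on which this sine rises from $\frac12$ to $1$. The difference then runs from $4\kappa/3+O(1)$ to $2\kappa/3+O(1)$, so it equals the outer difference at some $p$. A single $\zeta$ then matches both waves. By continuity, the construction also works for all sufficiently small $\lambda$.

The weight of each $\chi_l$ is $O(1/\kappa)$ in $r<r_1$ and $O(1/\kappa^2)$ in $r>1$. Moreover $\|\chi_1-\chi_0\|\to0$. For the normalized states, as $\kappa\to\infty$,
$$
I=\int_0^\infty r\chi_0\chi_1\,dr\to1,\qquad I^0=\int_1^\infty r\chi_0\chi_1\,dr\to0 .
$$

Now fix $\kappa$ and let $\lambda\to0$ along a sequence on which $p$ and $\zeta$ converge. Without $W$, Eq. (16) has a doubly degenerate level at $E_*=-\kappa^2-2\lambda^2$. It is separated from the rest of the spectrum by a gap that stays open. Since $\sup_r\|W(r)\|\le4\lambda^2$, degenerate perturbation theory gives
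$$
E_\pm=E_*\pm\tfrac83\lambda^3|I|+O(\lambda^4),\qquad E^0_\pm=E_*\pm\tfrac83\lambda^3|I^0|+O(\lambda^4).
$$
The two pairs carry the same labels $n$. Taking $\lambda\to0$ and then $\kappa\to\infty$ gives $|E_n-E_n^0|/\lambda^3\to8/3$.
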